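\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\A}{\mathcal{A}}

\title{A loop equation proof of the second-order freeness of orthogonally invariant ensembles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Redelmeier's theorem that ensembles of random matrices, independent or not, become asymptotically real second-order free when they are conjugated by independent Haar-distributed orthogonal matrices.

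The proof differentiates the invariance of the Haar measure once and applies an induction to the resulting identity. It uses neither the Weingarten function nor noncrossing diagrams, and it needs no bound on the norms of the matrices.
\end{abstract}

\section{Introduction}

Voiculescu \cite{V1} discovered that freeness governs the expected traces of large random matrices in general position. The fluctuations of these traces are governed by second-order freeness, which was introduced in \cite{MS} and established for unitarily invariant ensembles in \cite{MSS}. Real ensembles follow a different rule, found by Redelmeier \cite{R1}, in which transposes appear.

The main theorem of \cite{R2} states that ensembles conjugated by independent Haar-distributed orthogonal matrices obey this rule, provided that they have second-order limit distributions and are independent, or that they have such a distribution jointly. Mingo and Popa \cite{MP} also prove the independent case. These are the two proofs known to us, and both start from the orthogonal Weingarten formula and its asymptotics \cite{CS}. The first goes on to an expansion over possibly nonorientable surfaces, estimates for cumulants of the Weingarten function, and a study of noncrossing permutations of the disc and the annulus. The second avoids the Weingarten cumulants by centring, and gives separate combinatorial arguments for expectations, covariances and higher cumulants.

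Here the whole theorem is deduced from one identity, a loop (or Schwinger--Dyson) equation. Such equations are well known, and we make no claim to them. Their connection with first-order freeness is found in \cite{V2}, \cite[Section~5.4]{AGZ} and \cite{CGM}, and they are applied to traces of powers of a single Haar matrix in \cite{PV}. The three kinds of term in our equation are the splitting, twisting and merger terms of Chatterjee's master loop equation for $SO(N)$ \cite{Ch}. Two papers are particularly close. C\'ebron and Mingo \cite[Section~4]{CM} derive the single-trace case of Proposition~\ref{prop:moments}, for two ensembles, and use it to study infinitesimal freeness. Guionnet and Novak \cite{GN} solve the hierarchy of equations for cumulants in models built from unitary matrices and bounded deterministic matrices, with the necessary a priori bounds supplied by concentration of measure.

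The hypotheses of \cite{R2} give no control of norms, so concentration is not directly available. We observe that it is also unnecessary. Only finitely many cumulants can be formed from a given number of letters of a finite alphabet, and the loop equation bounds the largest of them, $M$, by $O(1+M/N)$. Hence $M$ is bounded, and one induction treats the cumulants of all orders together. For centred alternating words the limiting equation has a single surviving term, and this term is the formula which defines real second-order freeness. The argument is self-contained apart from elementary properties of classical cumulants. It does not produce the exact topological expansion of \cite{R2}, which is a separate result of that paper.

Section~\ref{sec:notation} contains the definitions and two elementary computations. In Section~\ref{sec:moments} we derive the loop equation and check it on an example. In Section~\ref{sec:cumulants} we rewrite it for cumulants and show that their limits exist. In Section~\ref{sec:freeness} we identify the limits, which proves the theorem (Theorem~\ref{thm:main}) and its corollaries.

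\section{Notation}
\label{sec:notation}

We write $[n]=\{1,\ldots,n\}$, with $[0]=\emptyset$. Matrices are $N\times N$ with complex entries, $\Tr$ is the trace, and $\tr=N^{-1}\Tr$. As usual, the entries of a random matrix are taken to have moments of all orders. All limits are as $N\to\infty$.

\subsection{Cumulants}

For a list $Z_1,\ldots,Z_r$ and $J\subseteq[r]$, let $Z_J$ denote the sublist $(Z_j)_{j\in J}$. The cumulants $k$ of random variables are determined by
\begin{equation}
\label{eq:moment-cumulant}
\E(Z_1\cdots Z_r)=\sum_{\pi}\prod_{J\in\pi}k(Z_J),
\end{equation}
where $\pi$ runs over the partitions of $[r]$. They are symmetric and multilinear, and they vanish when their arguments can be divided into two nonempty independent families.

We use a standard generating function. Let $s_1,\ldots,s_r$ be commuting formal variables with $s_j^2=0$, and put
\[
s_J=\prod_{j\in J}s_j,\qquad F=\prod_{j=1}^r(1+s_jZ_j),\qquad \langle U\rangle=\frac{\E(UF)}{\E(F)}.
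\]
The denominator is invertible because its constant term is $1$.

\begin{lemma}
\label{lem:generating}
For random variables $U$ and $V$ with moments of all orders,
\[
\langle U\rangle=\sum_{J\subseteq[r]}s_J\,k(U,Z_J),\qquad
\langle UV\rangle=\langle U\rangle\langle V\rangle+\sum_{J\subseteq[r]}s_J\,k(U,V,Z_J).
\]
\end{lemma}
\begin{proof}
Call the two sums $G_U$ and $G_{U,V}$. Expand each coefficient of $\E(UF)$ by \eqref{eq:moment-cumulant}, and fix the block containing $U$. Summing over the other blocks gives the moment of the remaining $Z_j$, so $\E(UF)=G_U\,\E(F)$. In the same way, according to whether $U$ and $V$ lie in two blocks or in one, $\E(UVF)=(G_UG_V+G_{U,V})\,\E(F)$.
\end{proof}

\subsection{Matrices}

Let $E_{ij}$ be the matrix units. A sum over $K$ will always run over the antisymmetric matrices $K=E_{ij}-E_{ji}$ with $1\le i<j\le N$.

\begin{lemma}
\label{lem:contraction}
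For any matrices $U$ and $V$,
\begin{align}
\sum_K\Tr(KUKV)&=\Tr(U^TV)-\Tr(U)\Tr(V),\label{eq:split}\\
\sum_K\Tr(KU)\Tr(KV)&=\Tr(U^TV)-\Tr(UV).\label{eq:merge}
\end{align}
\end{lemma}
\begin{proof}
Write the traces in entries and use $\sum_KK_{ij}K_{lm}=\delta_{il}\delta_{jm}-\delta_{im}\delta_{jl}$.
\end{proof}

\subsection{Freeness}

An \emph{ensemble} is a family $X=(X_\lambda)_{\lambda\in\Lambda}$ of random matrices, given for each $N$ and closed under transposition: $X_\lambda^T=X_{-\lambda}$ for an involution $\lambda\mapsto-\lambda$ of $\Lambda$. The family may be a whole algebra of random matrices. Let $\A$ be the unital algebra of noncommutative polynomials in variables $x_\lambda$, $\lambda\in\Lambda$. It has a linear involution $a\mapsto a^t$ which reverses products and sends $x_\lambda$ to $x_{-\lambda}$, so that $a^t(X)=a(X)^T$.

\begin{definition}
\label{def:limit}
The ensemble $X$ has a \emph{real second-order limit distribution} if, for all $a_1,a_2,\ldots\in\A$, the limits
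\[
\phi_1(a_1)=\lim\E\bigl(\tr a_1(X)\bigr),\qquad
\phi_2(a_1,a_2)=\lim k\bigl(\Tr a_1(X),\Tr a_2(X)\bigr)
\]
exist, and $k(\Tr a_1(X),\ldots,\Tr a_r(X))\to0$ for every $r\ge3$.
\end{definition}

The limits are automatically tracial and invariant under $t$ in each argument, $\phi_2$ is symmetric, $\phi_1(1)=1$, and $\phi_2(1,a)=0$. Thus $(\A,\phi_1,\phi_2)$ is a real second-order probability space in the sense of \cite{R2}.

Now suppose that we have one ensemble for each \emph{colour} $c\in[C]$. The index sets $\Lambda_c$ are disjoint, $\Lambda$ is their union, and $\A_c\subseteq\A$ is the unital subalgebra generated by the $x_\lambda$ with $\lambda\in\Lambda_c$.

\begin{definition}
A \emph{letter} is an element of some $\A_c$, labelled with the colour $c$. A \emph{word} is a nonempty finite sequence of letters; it is written as their product and also stands for that element of $\A$. A word is \emph{alternating} if consecutive letters have different colours, \emph{admissible} if its first and last letters have different colours, and \emph{cyclically alternating} if it is both. It is \emph{centred} if $\phi_1$ vanishes on each of its letters.
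\end{definition}

Subscripts in a word are read modulo its length. Every word which uses more than one colour has an admissible cyclic rotation.

\begin{definition}
\label{def:free}
The ensembles are \emph{asymptotically real second-order free} if their union has a real second-order limit distribution with the following properties.
\begin{enumerate}
\item The $\A_c$ are free, that is, $\phi_1$ vanishes on centred alternating words.
\item If $a_1\cdots a_p$ and $b_1\cdots b_q$ are centred words, each cyclically alternating or of length one, and $(p,q)\ne(1,1)$, then
\begin{equation}
\label{eq:spokes}
\phi_2(a_1\cdots a_p,b_1\cdots b_q)=\delta_{pq}\sum_{j=1}^{p}\left[\prod_{i=1}^p\phi_1(a_ib_{j-i})+\prod_{i=1}^p\phi_1(a_ib_{j+i}^t)\right].
\end{equation}
\end{enumerate}
\end{definition}

The definition in \cite{R2} asks for \eqref{eq:spokes} only for cyclically alternating words. We include words of length one, as in \cite{R1}.

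\section{Moments of Orthogonally Invariant Ensembles}
\label{sec:moments}

In this section and the next, $Y=(Y_\lambda)_{\lambda\in\Lambda}$ is a union of coloured ensembles with the following invariance property.
\begin{itemize}
\item[(I)] For each colour $c$ and each orthogonal matrix $R$, the joint distribution of $Y$ is unchanged when the $Y_\lambda$ of colour $c$ are replaced by $R^TY_\lambda R$ and the others are left alone.
\end{itemize}
In matrix expressions we write $a$ for $a(Y)$.

\begin{definition}
\label{def:operations}
Let $w=a_1\cdots a_p$ be admissible, and let $c$ be the colour of $a_1$. For $1\le i\le p-1$, put
\[
u_i=a_1\cdots a_i,\qquad v_i=a_{i+1}\cdots a_p.
\]
For a letter $b$, let $\chi(b)=1$ if $b$ has colour $c$, and $\chi(b)=0$ otherwise. For any word $y=b_1\cdots b_q$ and $j\in[q]$, put
\[
\varepsilon_j(y)=\chi(b_j)-\chi(b_{j+1}),\qquad y^{(j)}=b_{j+1}\cdots b_qb_1\cdots b_j,
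\]
and define
\[
w*y=\sum_{j=1}^q\varepsilon_j(y)\,(w-w^t)\,y^{(j)}.
\]
\end{definition}

\begin{proposition}
\label{prop:moments}
Assume \textup{(I)}. Let $w$ be admissible, let $y_1,\ldots,y_r$ be words ($r\ge0$), and let $Z_j=\Tr y_j$. Then
\begin{align*}
(N-1)\,\E\bigl[\Tr(w)Z_1\cdots Z_r\bigr]
&=\sum_{i=1}^{p-1}\varepsilon_i(w)\,\E\Bigl[\bigl(\Tr u_i\Tr v_i-\Tr(u_i^tv_i)\bigr)Z_1\cdots Z_r\Bigr]\\
&\quad+\sum_{j=1}^r\E\Bigl[\Tr(w*y_j)\prod_{l\ne j}Z_l\Bigr].
\end{align*}
\end{proposition}
\begin{proof}
Fix $K$. Conjugate the matrices of colour $c$ by the orthogonal matrix $R=e^{\theta K}$, and let $D_K$ be the derivative in $\theta$ at $0$. A polynomial $f$ in the entries of $Y$ becomes a finite linear combination of monomials in these entries, with coefficients that are smooth nonrandom functions of $\theta$. We may therefore differentiate its expectation term by term, and (I) gives $\E(D_Kf)=0$.

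For a letter $b$ we have $D_Kb=\chi(b)(bK-Kb)$. By the product rule, for a word $y=b_1\cdots b_q$,
\[
D_Ky=-\chi(b_1)Ky+\sum_{j=1}^{q-1}\varepsilon_j(y)\,b_1\cdots b_jKb_{j+1}\cdots b_q+\chi(b_q)\,yK.
\]
Since $\chi(a_1)=1$ and $\chi(a_p)=0$, this gives
\[
D_Kw=-Kw+\sum_{i=1}^{p-1}\varepsilon_i(w)\,u_iKv_i,\qquad
D_K\Tr y=\sum_{j=1}^q\varepsilon_j(y)\Tr\bigl(Ky^{(j)}\bigr).
\]
Applying \eqref{eq:split} (with $U$ the identity for the term $-Kw$) and \eqref{eq:merge}, we find
\begin{align*}
\sum_K\Tr(K\,D_Kw)&=(N-1)\Tr w-\sum_{i=1}^{p-1}\varepsilon_i(w)\bigl(\Tr u_i\Tr v_i-\Tr(u_i^tv_i)\bigr),\\
\sum_K\Tr(Kw)\,D_K\Tr y&=-\Tr(w*y).
\end{align*}
Substituting these in $\sum_K\E\bigl[D_K\bigl(\Tr(Kw)Z_1\cdots Z_r\bigr)\bigr]=0$ gives the proposition.
\end{proof}

The following example is not needed later. It shows why the equation is not quite a recursion.

\begin{example}
Take four deterministic symmetric matrices of trace zero. Let $a,a'$ be the conjugates of two of them by one Haar-distributed orthogonal matrix, and let $b,b'$ be the conjugates of the other two by an independent one. Put
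\[
P=\Tr(aa')\Tr(bb'),\qquad Q=\E\Tr(aba'b'),\qquad V=\E\bigl[\Tr(ab)\Tr(a'b')\bigr].
\]
Averaging a matrix over orthogonal conjugation gives its normalized trace times the identity, so $\E\Tr(abb'a')=\E\Tr(baa'b')=P/N$. Proposition~\ref{prop:moments}, first with $w=ab$ and $y_1=a'b'$ and then with $w=aba'b'$ and $r=0$, gives
\[
(N-1)V=-V+2P/N-2Q,\qquad (N-1)Q=-2Q-V+P/N.
\]
Each unknown occurs on both sides, but the factor $N-1$ on the left dominates. Solving, $V=2P/((N-1)(N+2))$. If $\tr(aa')$ and $\tr(bb')$ converge, this tends to $2\phi_1(aa')\phi_1(bb')$, in agreement with \eqref{eq:spokes}.
\end{example}

\section{Cumulants of Orthogonally Invariant Ensembles}
\label{sec:cumulants}

We abbreviate $k(\Tr w_1,\ldots,\Tr w_m)$ to $k(w_1,\ldots,w_m)$, and write $\mathbf y$ for the list $y_1,\ldots,y_r$.

\begin{proposition}
\label{prop:cumulants}
Under the hypotheses of Proposition~\ref{prop:moments},
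\begin{align}
(N-1)\,k(w,\mathbf y)
&=\sum_{i=1}^{p-1}\varepsilon_i(w)\sum_{J\subseteq[r]}k(u_i,\mathbf y_J)\,k(v_i,\mathbf y_{[r]\setminus J})\notag\\
&\quad+\sum_{i=1}^{p-1}\varepsilon_i(w)\bigl[k(u_i,v_i,\mathbf y)-k(u_i^tv_i,\mathbf y)\bigr]\label{eq:loop}\\
&\quad+\sum_{j=1}^rk(w*y_j,\mathbf y_{[r]\setminus\{j\}}).\notag
\end{align}
\end{proposition}
\begin{proof}
Apply Proposition~\ref{prop:moments} to each sublist $\mathbf y_J$, multiply by $s_J$, sum over $J$, and divide by $\E(F)$. The result is
\[
(N-1)\langle\Tr w\rangle=\sum_{i=1}^{p-1}\varepsilon_i(w)\bigl\langle\Tr u_i\Tr v_i-\Tr(u_i^tv_i)\bigr\rangle+\sum_{j=1}^rs_j\langle\Tr(w*y_j)\rangle.
\]
By Lemma~\ref{lem:generating}, the coefficient of $s_1\cdots s_r$ in this identity is \eqref{eq:loop}.
\end{proof}

To pass to the limit we need an assumption on traces which involve one colour at a time.
\begin{itemize}
\item[(L)] The conditions of Definition~\ref{def:limit} hold for $Y$ whenever each of $a_1,a_2,\ldots$ is a letter. The letters may have different colours.
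\end{itemize}

\begin{proposition}
\label{prop:limit}
If $Y$ satisfies \textup{(I)} and \textup{(L)}, then it has a real second-order limit distribution. Moreover, for every admissible word $w$ and every word $y$,
\begin{align}
\phi_1(w)&=\sum_{i=1}^{p-1}\varepsilon_i(w)\,\phi_1(u_i)\phi_1(v_i),\label{eq:first}\\
\phi_2(w,y)&=\sum_{i=1}^{p-1}\varepsilon_i(w)\bigl[\phi_1(u_i)\phi_2(v_i,y)+\phi_2(u_i,y)\phi_1(v_i)\bigr]+\phi_1(w*y).\label{eq:second}
\end{align}
\end{proposition}
\begin{proof}
Let $\kappa=k/N$ on lists of one word, and $\kappa=k$ on lists of two or more words. Since words span $\A$, the first assertion amounts to the following claim: \emph{$\kappa$ converges on every list of words, and its limit is zero if the list has at least three words.}

Fix a finite set of letters closed under $t$, and let $\mathcal L_n$ be the set of lists of words in these letters which have total length $n$. We prove the claim on $\mathcal L_n$ by induction on $n$. Assume it on $\mathcal L_m$ for all $m<n$, which is vacuous if $n=1$. The set $\mathcal L_n$ is finite, so for each $N$ we may put
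\[
M=\max_{\mathcal L_n}|\kappa|<\infty.
\]
The implied constants below depend on $n$ and on the letters, but not on $N$.

If every word of a list uses a single colour, the claim for that list is (L). Any other list in $\mathcal L_n$ can be brought to the form $(w,\mathbf y)$ with $w$ admissible, by reordering the words and rotating one of them. This does not change $\kappa$, and now \eqref{eq:loop} applies. In the first line of its right side, both factors are cumulants of lists of total length less than $n$, since $u_i$ and $v_i$ are nonempty. Their values of $\kappa$ are therefore bounded. Every other cumulant in \eqref{eq:loop}, once $w*y_j$ is expanded, belongs to a list in $\mathcal L_n$. A factor of $N$ arises in passing from $k$ to $\kappa$ exactly when a list has one word. For $r=0$, dividing \eqref{eq:loop} by $N^2$ thus gives
\begin{equation}
\label{eq:one}
\kappa(w)=\sum_i\varepsilon_i(w)\,\kappa(u_i)\kappa(v_i)+O\Bigl(\frac MN\Bigr).
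\end{equation}
For $r\ge1$ we divide by $N$. The main terms come from $J=\emptyset$, from $J=[r]$, and, when $r=1$, from the last line:
\begin{equation}
\label{eq:many}
\begin{split}
\kappa(w,\mathbf y)&=\sum_i\varepsilon_i(w)\bigl[\kappa(u_i)\kappa(v_i,\mathbf y)+\kappa(u_i,\mathbf y)\kappa(v_i)\bigr]\\
&\quad+\delta_{r1}\,\kappa(w*y_1)+O\Bigl(\frac{1+M}N\Bigr).
\end{split}
\end{equation}
In both cases we have replaced $N-1$ by $N$ on the left, at the cost of an error $O(M/N)$.

By (L) and \eqref{eq:one}, $\kappa=O(1+M/N)$ on the one-word lists of $\mathcal L_n$, and so $\kappa(w*y_1)=O(1+M/N)$ when $r=1$. By (L) and \eqref{eq:many}, the same estimate then holds on all of $\mathcal L_n$. Hence $M\le B(1+M/N)$ for a constant $B$, and
\[
M\le2B\qquad\text{for }N\ge2B.
\]

The error terms in \eqref{eq:one} and \eqref{eq:many} therefore tend to zero. By the induction hypothesis, \eqref{eq:one} shows that $\kappa$ converges on the one-word lists of $\mathcal L_n$, and then \eqref{eq:many} shows that it converges on the others. If $r\ge2$, the lists $(u_i,\mathbf y)$ and $(v_i,\mathbf y)$ have at least three words and total length less than $n$, so the right side of \eqref{eq:many} tends to zero. This proves the claim. Equations \eqref{eq:first} and \eqref{eq:second} are the limits of \eqref{eq:one} and of \eqref{eq:many} with $r=1$.
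\end{proof}

\section{Ensembles in General Position}
\label{sec:freeness}

It remains to evaluate \eqref{eq:first} and \eqref{eq:second} on centred alternating words. We begin with a standard consequence of freeness (see \cite[Lecture~5]{NS}), and include its proof.

\begin{lemma}
\label{lem:pairing}
If the $\A_c$ are free, and $a_1\cdots a_p$ and $b_1\cdots b_q$ are centred alternating words, then
\[
\phi_1(a_1\cdots a_p\,b_q\cdots b_1)=\delta_{pq}\prod_{i=1}^p\phi_1(a_ib_i).
\]
\end{lemma}
\begin{proof}
We have
\[
\phi_1(a_1\cdots a_pb_q\cdots b_1)=\phi_1(a_pb_q)\,\phi_1(a_1\cdots a_{p-1}b_{q-1}\cdots b_1).
\]
Indeed, if $a_p$ and $b_q$ have different colours, both sides vanish by freeness. If they have the same colour, the difference of the two sides is the value of $\phi_1$ on a centred alternating word, in which $a_pb_q$ has been replaced by the single letter $a_pb_q-\phi_1(a_pb_q)$. Repeat this step until one of the two words is used up. What remains is $\phi_1(1)=1$ if $p=q$, and is zero by freeness otherwise.
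\end{proof}

\begin{proposition}
\label{prop:free}
If $Y$ satisfies \textup{(I)} and \textup{(L)}, then the $\A_c$ are free.
\end{proposition}
\begin{proof}
Let $a_1\cdots a_p$ be centred and alternating. We show that $\phi_1(a_1\cdots a_p)=0$ by induction on $p$, the case $p=1$ being trivial. For $p\ge2$, let $w$ be this word if it is admissible, and otherwise let $w$ be its rotation $a_2\cdots a_pa_1$, which is admissible. In either case every proper initial segment $u_i$ of $w$ is centred, alternating and of length less than $p$. So $\phi_1(u_i)=0$, and \eqref{eq:first} gives $\phi_1(w)=0$.
\end{proof}

\begin{theorem}
\label{thm:main}
For each $c\in[C]$, let $(X_\lambda)_{\lambda\in\Lambda_c}$ be an ensemble with a real second-order limit distribution. Suppose that these ensembles are independent, or else that their union $X$ has a real second-order limit distribution. Let $O_1,\ldots,O_C$ be Haar-distributed orthogonal matrices, independent of each other and of $X$. Then the ensembles $(O_c^TX_\lambda O_c)_{\lambda\in\Lambda_c}$, $c\in[C]$, are asymptotically real second-order free.
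\end{theorem}
\begin{proof}
Let $Y_\lambda=O_c^TX_\lambda O_c$ for $\lambda\in\Lambda_c$. Property (I) holds because $O_cR$ has the same distribution as $O_c$. For a letter $a$ we have $\Tr a(Y)=\Tr a(X)$. Thus (L) is immediate if $X$ has a real second-order limit distribution. It also holds if the ensembles are independent, since cumulants of letters which are not all of one colour then vanish. Propositions~\ref{prop:limit} and~\ref{prop:free} now give the limit distribution and freeness.

To prove \eqref{eq:spokes}, let $w=a_1\cdots a_p$ and $y=b_1\cdots b_q$ be as in Definition~\ref{def:free}. Since $\phi_2$ is symmetric, we may assume that $p\ge2$, so $w$ is admissible. Let $c$ be the colour of $a_1$. Freeness gives $\phi_1(u_i)=\phi_1(v_i)=0$, so \eqref{eq:second} reduces to
\begin{equation}
\label{eq:last}
\phi_2(w,y)=\phi_1(w*y)=\sum_{j=1}^q\varepsilon_j(y)\bigl[\phi_1(wy^{(j)})-\phi_1(w^ty^{(j)})\bigr].
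\end{equation}
The words $w$, $w^t=a_p^t\cdots a_1^t$ and $y^{(j)}$ are centred and alternating. By Lemma~\ref{lem:pairing}, every term of \eqref{eq:last} vanishes if $p\ne q$. If $p=q$, the same lemma and the identity $\phi_1(a^tb)=\phi_1(ab^t)$ give
\[
\phi_1(wy^{(j)})=\prod_{i=1}^p\phi_1(a_ib_{j+1-i}),\qquad
\phi_1(w^ty^{(j)})=\prod_{i=1}^p\phi_1(a_ib_{j+i}^t).
\]
The first product contains the factor $\phi_1(a_1b_j)$, so it vanishes unless $b_j$ has colour $c$. In that case $b_{j+1}$ has another colour, and $\varepsilon_j(y)=1$. The second product contains $\phi_1(a_1b_{j+1}^t)$, so it vanishes unless $b_{j+1}$ has colour $c$, in which case $\varepsilon_j(y)=-1$. Both products therefore enter \eqref{eq:last} with coefficient $1$. Shifting $j$ by one in the first sum gives \eqref{eq:spokes}.
\end{proof}

In the excluded case $p=q=1$, the covariance is the same as before conjugation. In particular, it is zero for letters of different colours when the ensembles are independent.

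The theorem remains true if $O_C$ is replaced by the identity. To see this, conjugate every matrix by a further independent Haar-distributed orthogonal matrix $O$. No trace changes, and $O_1O,\ldots,O_{C-1}O,O$ are independent and Haar-distributed. We thus recover the two corollaries of \cite{R2}.

\begin{corollary}
Let finitely many independent ensembles each have a real second-order limit distribution. If all of them, or all but one, have distributions invariant under orthogonal conjugation, then they are asymptotically real second-order free.
\end{corollary}
\begin{proof}
Conjugating the invariant ensembles by independent Haar-distributed orthogonal matrices does not change the joint distribution.
\end{proof}

\begin{corollary}
Let $X$ be an ensemble with a real second-order limit distribution, and let $O$ be an independent Haar-distributed orthogonal matrix. Then $X$ and $O^TXO$ are asymptotically real second-order free.
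\end{corollary}
\begin{proof}
The union of two identical copies of $X$ has a real second-order limit distribution. Give the copies different colours and conjugate one of them.
\end{proof}

\end{document}
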